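\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm,hyperref}

\begin{document}

\title{Rotation Sensing below Shot Noise via Antiphase Barrier Modulation in a Toroidal Superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulating neighboring barriers in antiphase turns a ring of $n$ Josephson junctions into a resonant gyroscope that needs no initial excitation.
Each switch of the barriers adds a fixed fraction of the Sagnac phase to the staggered plasma mode, whose noise stays at the zero-point level.
At fixed tunneling and interaction, the uncertainty scales with the atom number as $\Delta\Omega\sim N^{-3/4}$.
It lies below the quantum Cram\'er--Rao bound for Josephson-frequency splitting by a factor that grows as $\sqrt{1+\Lambda}$, where $\Lambda$ is the ratio of interaction to tunneling energy.
It is also within a factor $\pi/2$ of the optimum over all modulations with the same depth and phase noise.
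We prove that the drive causes no parametric instability, for every even $n$, repulsive interaction and partial modulation depth, and we bound the deviation of the full Bose--Hubbard dynamics from our formulas.
For a ring of existing size, the predicted zero-temperature uncertainty after fifty shots is close to the rotation rate of the Earth.
\end{abstract}

\maketitle

{\it Introduction.---}
Ring condensates with tunable weak links~\cite{Polo,Ryu,Necklace} are candidates for rotation sensors tens of micrometers across.
An established method imprints a standing sound wave and follows its precession~\cite{Marti,Kumar,Woffinden}.
Nesti and Pezz\`e~\cite{NP} recently extended it to a necklace of $n$ Josephson junctions, where an angular velocity $\Omega$ splits pairs of plasma modes.
They found $\Delta\Omega\propto[(\delta N/\chi)T\sqrt{N_p}\,n^{3/2}]^{-1}$ for an initial imbalance $\delta N$, a counting noise $\chi$ per site, an interrogation time $T$ and $N_p$ measurements.
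For $N=nN_0$ atoms and $\chi=\sqrt{N_0}$, this is the shot-noise law $1/(nT\sqrt{N_pN})$ multiplied by $N_0/\delta N$.
The extra factor is large, because interactions make the oscillation nonlinear already at low contrast.
Quantum-enhanced alternatives call for superpositions of distinct circulation states~\cite{Ragole,Dengis}, a few strongly correlated atoms~\cite{Baak}, or a superintegrable four-well system~\cite{Ymai}.

Here we show that the same necklace performs much better if it starts from its ground state and its barriers are driven.
In the co-rotating frame the ground state carries a current proportional to $\Omega$.
Modulating even and odd barriers in antiphase converts this current into a resonant force on the staggered plasma mode.
A final count of the atoms gives
\begin{equation}\label{main}
\Delta\Omega=\frac{\pi}{8\,\epsilon\,\alpha\,T\sqrt{N_pN}\,(1+\Lambda)^{1/4}} ,
\end{equation}
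where $\epsilon$ is the modulation depth, and $\alpha\propto n$ and $\Lambda\propto N$ are the rotation coupling and interaction parameter of Ref.~\cite{NP}.
Equation~(\ref{main}) includes quantum noise.
The factor $N_0/\delta N$ has disappeared, and interactions now reduce the uncertainty.
At fixed tunneling and interaction we obtain $\Delta\Omega\sim N^{-3/4}$, whereas small-amplitude frequency splitting is limited to $N^{-1/4}$, even with a perfect detector.

Several ingredients have precedents.
A single quench of the tunneling is a known way to convert currents into densities~\cite{Killi,Atala}.
Alternating bonds have been considered for spectroscopy~\cite{Loida} and for producing counterpropagating Floquet channels~\cite{Budich}.
Driven rings have been studied for sound resonances~\cite{Wang} and for measuring angular acceleration~\cite{Carmona}.
The number squeezing of Josephson ground states is a known metrological resource~\cite{Pezze05,Esteve}, and modulating a sensor to turn a static flux into an oscillation is the principle of the fluxgate~\cite{Primdahl}.
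Our contribution is the coherent accumulation of the rotation signal over many switches, together with its sensitivity, stability and many-body accuracy.

{\it Toroidal superfluid.---}
A thin ring of radius $R$, holding atoms of mass $m$, is divided into an even number $n$ of wells.
With $\hbar=1$, its single-band Hamiltonian in the co-rotating frame is
\begin{equation}\label{BH}
\hat H=-\sum_{j=1}^nJ_j\big(e^{i\Phi}\hat a_{j+1}^\dagger\hat a_j+{\rm h.c.}\big)+\frac U2\sum_{j=1}^n\hat N_j(\hat N_j-1).
\end{equation}
The Peierls phase $\Phi=2\pi mR^2\Omega/n$ is the Sagnac phase per junction and is set by the geometry.
We take $|\Phi|<\pi/n$, so that the ground state has no winding.
For $J_j=J$ and to first order in $\Omega$, the mean-field limit of Eq.~(\ref{BH}) is the model of Ref.~\cite{NP}, with
\begin{equation}
\alpha=J\Phi/\Omega,\qquad \Lambda=UN_0/(2J).
\end{equation}
Its modes have frequencies $\omega_k=4Jy\sqrt{y^2+\Lambda}$, where $y=|\sin(k/2)|$, and rotation shifts them by $\pm2\alpha\Omega\sin k$.

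We use the staggered mode, which has no such shift and has frequency $\omega_\pi=4J\sqrt{1+\Lambda}$.
The drive is
\begin{equation}\label{drive}
J_j(t)=J\big[1+(-1)^j\epsilon\,s(t)\big],\qquad 0<\epsilon<1 .
\end{equation}
The function $s(t)=\pm1$ starts at $+1$ and changes sign at every multiple of $\tau=\pi/\omega_\pi$.
The drive lasts for a time $T=M\tau$, with $M$ an integer.

{\it Analytical model.---}
In mean-field theory $\hat a_j\to\sqrt{N_j}e^{i\phi_j}$.
The drive repeats every two sites, so the configurations
\begin{equation}
N_j=N_0[1+(-1)^jz],\qquad \phi_j=\bar\phi+(-1)^j\theta/2
\end{equation}
form an invariant set.
On this set the energy per atom is, up to a constant,
\begin{equation}\label{dimer}
\mathcal E=J\Lambda z^2-2J\sqrt{1-z^2}\,\big(\cos\Phi\cos\theta-\epsilon s\sin\Phi\sin\theta\big),
\end{equation}
and the equations of motion are $\dot z=2\partial_\theta\mathcal E$ and $\dot\theta=-2\partial_z\mathcal E$.
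This is a bosonic Josephson junction~\cite{Smerzi} whose equilibrium phase jumps between $\mp\arctan(\epsilon\tan\Phi)$.
For $\Omega=0$ the drive drops out.

To first order in $z$, $\theta$ and $\Phi$, the variable $w=\theta+i\sqrt{1+\Lambda}\,z$ obeys
\begin{equation}\label{w}
\dot w=i\omega_\pi\big[w+\epsilon\Phi\,s(t)\big].
\end{equation}
Each interval $\tau$ reflects $w$ through the current equilibrium $-\epsilon\Phi s$.
After $M$ reflections,
\begin{equation}\label{acc}
w(T)=(-1)^M\big[w(0)+2M\epsilon\Phi\big].
\end{equation}
The accumulated phase $2M\epsilon\Phi$ depends only on the geometry, the modulation depth and the number of switches.
Holding $J_j=J$ for a further time $\tau/2$ multiplies $w$ by $i$.
For even $M$, the resulting imbalance is
\begin{equation}\label{signal}
z=\frac{\theta(0)}{\sqrt{1+\Lambda}}+\frac{8}{\pi}\,\epsilon\,\alpha\,\Omega\,T .
\end{equation}
Every well thus gains or loses $(8/\pi)\epsilon\alpha\Omega TN_0$ atoms.
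The corresponding signal in Ref.~\cite{NP} is $2\alpha\Omega T\,\delta N$, so the whole condensate has taken the place of the imprinted excitation.
The nonlinear terms of Eq.~(\ref{dimer}) detune the resonance by a relative amount $O(\theta^2)$.
The response is therefore linear for $M(2M\epsilon\Phi)^2\ll1$ and $M\Phi^2\ll1$.

The null at $\Omega=0$ does not depend on the lattice model.
A reflection through any barrier leaves the driven trap unchanged, exchanges even and odd wells, and reverses $\Omega$.
Hence $\langle z\rangle$ is odd in $\Omega$ for the full three-dimensional many-body problem, provided the trap and the preparation have this symmetry.

{\it Stability and quantum fluctuations.---}
Let $x_j=N_j-N_0$ and $\theta_j=\phi_{j+1}-\phi_j$.
The quadratic part of Eq.~(\ref{BH}) is
\begin{equation}\label{H2}
\hat H_2=\frac U2\sum_j\hat x_j^2+\sum_jJ_j\Big[N_0(\hat\theta_j-\Phi)^2+\frac{(\hat x_{j+1}-\hat x_j)^2}{4N_0}\Big].
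\end{equation}
Terms linear in $\hat x_j$ cancel, because $J_j+J_{j-1}=2J$ and $\sum_j\hat x_j=0$.
The operators $\hat z=N^{-1}\sum_j(-1)^j\hat x_j$ and $\hat\theta=(2/n)\sum_j(-1)^j\hat\phi_j$ decouple from the other modes.
They satisfy $[\hat z,\hat\theta]=2i/N$ and evolve according to Eq.~(\ref{w}).
Since $\sum_j\hat\theta_j=0$, the ground state of the undriven $\hat H_2$ does not depend on $\Phi$.
In this state
\begin{equation}\label{zp}
{\rm Var}\,\hat\theta=\frac{\sqrt{1+\Lambda}}{N}=\frac1{n\sigma^2},\qquad \sigma\equiv\frac{\sqrt{N_0}}{(1+\Lambda)^{1/4}},
\end{equation}
where $\sigma$ is the scale of the number fluctuations in one well.

The drive frequency lies below twice the Bogoliubov bandwidth, where parametric instabilities are common~\cite{Lellouch}.
An instability in any other mode would destroy the resonance.
The following two statements, proved in the Appendix, justify the use of Eq.~(\ref{H2}).

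(A) {\it For every even $n$, every $\Lambda>0$ and every $0<\epsilon<1$, all modes of $\hat H_2$ with $k\ne0,\pi$ remain bounded for all times under the drive~(\ref{drive}).}

(B) {\it Let $\Lambda\ge1$, let $N_0$ be an integer, and let the atoms start in the ground state of $\hat H_2$.
Evolve them with the full Hamiltonian~(\ref{BH}) through the whole sequence, of duration $T'$.
The cumulative distribution of $z$ then differs from the Gaussian one predicted by $\hat H_2$ by at most}
\begin{equation}\label{error}
\delta=C\Big[K^4\,UT'+K^3\,\frac{1+JT'}{\sigma}\Big].
\end{equation}
{\it Here $K=1+M|\Phi|\sigma$, and $C$ depends only on $n$ and $\epsilon$.}

The factor $K$ is of order one for rotations within a fixed number of single-shot error bars of zero.
Single-shot confidence levels are then the Gaussian ones up to $2\delta$.
The bound contains $U$ rather than $UN_0$, and it is uniform in $\Lambda$.
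When $N$ grows at fixed $J$, $U$ and $T$, we have $\sigma\sim N^{1/4}$, and $\delta$ tends to $CK^4UT$.
For small $UT$, the $N^{-3/4}$ law therefore holds up to arbitrarily large atom numbers.

{\it Sensitivity to rotations.---}
The protocol has four steps: (i) prepare the ground state, (ii) apply the drive for a time $T$, (iii) wait $\tau/2$, and (iv) count the atoms in each well.
Equations~(\ref{signal}) and (\ref{zp}) give ${\rm Var}\,z=1/(N\sqrt{1+\Lambda})$ and $\partial_\Omega\langle z\rangle=8\epsilon\alpha T/\pi$.
Averaging over $N_p$ shots yields Eq.~(\ref{main}).
Interactions help because the number of switches in a given time grows as $(1+\Lambda)^{1/2}$, while the phase noise grows only as $(1+\Lambda)^{1/4}$.

We compare this result with three bounds derived in the Appendix.
The first concerns frequency splitting.
Take any coherent excitation of the modes of the static ring, with energy $NJ\theta_D^2$.
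The parameter $\theta_D$ is the root-mean-square amplitude of the phase across a junction, and the small-amplitude theory requires $\theta_D\ll1$.
For the pattern used in Ref.~\cite{NP}, $\theta_D=\frac12\sqrt{1+2\Lambda}\,\delta N/N_0$.
For $\omega_kT\gg1$, every measurement on such a state has an uncertainty $\Delta\Omega_D$ with
\begin{equation}\label{doppler}
\Delta\Omega_D\ge\frac{(1+\Lambda)^{1/4}}{4\alpha T\theta_D\sqrt{N_pN}}
=\frac{2\epsilon\sqrt{1+\Lambda}}{\pi\theta_D}\,\Delta\Omega .
\end{equation}
Both schemes are evaluated here at the same $n$, $N$, $U$, $T$, $N_p$ and mean tunneling.

Second, independent atoms in the same band cannot surpass the standard quantum limit $1/(4\alpha T\sqrt{N_pN})$.
Equation~(\ref{main}) does so as soon as $(1+\Lambda)^{1/4}>\pi/(2\epsilon)$.
It does not reach the Heisenberg limit $1/(4\alpha TN\sqrt{N_p})$, which is smaller by the factor $\pi\sigma\sqrt n/(2\epsilon)$.

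Third, consider any modulation $J_j=J[1+\epsilon f_j(t)]$ with $|f_j|\le1$ that keeps the phase noise at or below its largest zero-point value.
Within the quadratic theory, no such modulation and no measurement can improve on Eq.~(\ref{main}) by more than a factor $\pi/2$.

The barriers can also squeeze the noise and amplify the signal, by the known method of switching an oscillator's frequency~\cite{Janszky,Jager,Burd}.
Lower all tunnelings to $J'<J$ for a quarter of the corresponding plasma period, and then restore $J$ for a time $\tau/2$.
This block maps $(\theta,z)$ to $-(\theta/g,\,gz)$, with $g^2=(1+\Lambda J/J')/(1+\Lambda)$.
We apply it $B_1$ times before step (ii) and $B_2$ times after step (iii).
Including independent counting noise $\chi$ in each well, we find
\begin{equation}\label{general}
\Delta\Omega=\frac{\pi}{8\epsilon\alpha T\sqrt{N_pN}}
\sqrt{\frac{g^{-2B_1}}{\sqrt{1+\Lambda}}+\frac{\chi^2}{N_0}\,g^{-2B_2}} .
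\end{equation}
Statement (B) still holds, with $K$ multiplied by $(J/J')^{(B_1+B_2)/2}$.
The counting term is the only noise considered in Ref.~\cite{NP}.
For $\Lambda\gg1$ one has $\omega_\pi\propto n$~\cite{NP}, so a fixed amplification time allows $B_2\propto n$.
That contribution then decreases exponentially with $n$ instead of as $n^{-3/2}$, for as long as the amplified oscillation stays small.

Equation~(\ref{w}) also gives the effect of the main imperfections, which we state for $B_1=0$.
A temperature $\Theta$ multiplies the first term under the root in Eq.~(\ref{general}) by $\coth(\omega_\pi/2k_B\Theta)$.
For $\Lambda\gg1$ and $k_B\Theta\gg\omega_\pi$, that term becomes $k_B\Theta/(UN_0)$.
Amplitude damping at a rate $\gamma\ll\omega_\pi$ replaces $T$ by $(1-e^{-\gamma T})/\gamma$, so the signal saturates, whereas a free beating decays.
A small detuning $\nu$ multiplies the accumulated amplitude by $(e^{i\nu T}-1)/(i\nu T)$.

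A drive that breaks the mirror symmetry can shift the well energies by $(-1)^jv_0s(t)$.
This adds $4iMv_0/\omega_\pi$ inside the brackets of Eq.~(\ref{acc}).
On resonance the spurious term is in quadrature with the signal.
It can be measured by omitting step (iii), and then compensated.

As an example we take $^{87}$Rb in a ring like that of Ref.~\cite{Woffinden}, with $R=50\,\mu$m and $UN_0=2\pi\times750$\,Hz.
As in Ref.~\cite{NP}, we set $N=2\times10^6$, $n=20$, $T=0.4$\,s and $N_p=50$.
Choosing $\omega_\pi=2\pi\times15$\,Hz and $\epsilon=1/2$ gives $\Lambda\simeq10^4$, $\alpha\simeq0.25$ and $M=12$.
The small parameters of Eq.~(\ref{error}) are $UT\simeq0.02$ and $1/\sigma\simeq0.03$.
Equation~(\ref{main}) gives $\Delta\Omega\simeq8\times10^{-5}$\,rad/s, close to the Earth's rate of $7.3\times10^{-5}$\,rad/s.
For the same ring, Eq.~(\ref{doppler}) gives $\Delta\Omega_D\gtrsim5\times10^{-3}$\,rad/s, even at $\theta_D=1/2$.
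Reference~\cite{NP} quotes $2\times10^{-2}$\,rad/s for its own trap.
The vortex NOON scheme of Ref.~\cite{Dengis}, with $\Delta\Omega=1/(2NT\sqrt{N_p})$, would need a NOON state of about $2\times10^3$ atoms to match our value.

With shot-noise counting and no amplification, our estimate becomes $8\times10^{-4}$\,rad/s.
Adding $\Theta=50$\,nK and a quality factor $\omega_\pi/2\gamma=27$, the best measured in Ref.~\cite{Woffinden}, raises it to $2\times10^{-3}$\,rad/s.
The symmetry of the drive is a demanding requirement.
An offset $v_0\simeq3\times10^{-6}\,UN_0$ already produces a quadrature signal equal to the single-shot quantum noise.

{\it Conclusions.---}
Antiphase modulation lets a Josephson necklace collect the Sagnac phase at the plasma frequency, which interactions can make far larger than the tunneling rate.
The sensor starts from equilibrium, is linearly stable, and surpasses both the shot-noise limit of the lattice and the quantum limit of frequency splitting.
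It needs only control of the barriers and a population measurement.
For $n=2$ it applies to the atomtronic SQUID~\cite{Ryu}.

Statements (A) and (B) concern the single-band model, and we have not evaluated the constant $C$.
The numerical estimates come from the leading-order formulas, and we have performed no simulations.
The Appendix extends the calculation to barriers of any transparency, within the acoustic approximation and to first order in $\epsilon$.
Finite barrier widths and the excitation of higher bands by the switching remain to be assessed for a specific trap.

\section{Appendix}

{\it Linear stability.---}
We prove (A).
In Eq.~(\ref{H2}), $\Phi$ drives only the staggered mode, so we may set $\Phi=0$.
With $q_j=x_j/(2\sigma^2)$, the equations of motion are
\begin{equation}
\dot{\bm q}=\omega_\pi\mathsf Y\bm\phi,\qquad
\dot{\bm\phi}=-\omega_\pi\frac{\mathsf Y+\Lambda}{1+\Lambda}\,\bm q ,
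\end{equation}
where $4J(\mathsf Y\bm\phi)_j=2J\phi_j-J_j\phi_{j+1}-J_{j-1}\phi_{j-1}$.
The drive couples $k$ only to $k+\pi$.
In the basis $\{e^{ikj},-ie^{i(k+\pi)j}\}$,
\begin{equation}
\mathsf Y=\frac12\begin{pmatrix}1-\cos k& s\epsilon\sin k\\ s\epsilon\sin k&1+\cos k\end{pmatrix}.
\end{equation}
Its eigenvalues are $y_\pm^2=(1\pm\rho)/2$, with $\rho^2=\cos^2k+\epsilon^2\sin^2k$.
For $k\ne0,\pi$ we have $0<y_-<y_+<1$ and $y_-^2+y_+^2=1$.
Define
\begin{equation}
p_\pm=\sqrt{\frac{y_\pm^2+\Lambda}{1+\Lambda}},\quad
\beta_\pm=\pi y_\pm p_\pm,\quad Z_\pm=\frac{p_\pm}{y_\pm},
\end{equation}
so that $0<\beta_\pm<\pi$ and $\lambda\equiv Z_-/Z_+>1$.

We work in the eigenbasis of $\mathsf Y$ for $s=1$, and write $\beta={\rm diag}(\beta_-,\beta_+)$ and $Z={\rm diag}(Z_-,Z_+)$.
The first interval $\tau$ acts on $(\bm q,\bm\phi)$ as
\begin{equation}
\mathsf E=\begin{pmatrix}\cos\beta&Z^{-1}\sin\beta\\-Z\sin\beta&\cos\beta\end{pmatrix}.
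\end{equation}
Reversing $s$ amounts to conjugating by ${\rm diag}(1,-1)$ in the plane-wave basis.
In the eigenbasis this matrix is
\begin{equation}
\Sigma=\begin{pmatrix}b&\sqrt{1-b^2}\\\sqrt{1-b^2}&-b\end{pmatrix},\qquad b=\frac{\cos k}{\rho},
\end{equation}
with $|b|<1$.
A full period is therefore $\mathsf F^2$, where $\mathsf F={\rm diag}(\Sigma,\Sigma)\,\mathsf E$ is real and symplectic.

The eigenvalues of $\mathsf F$ form two pairs $\mu_i^{\pm1}$.
Put $X_i=(\mu_i+\mu_i^{-1})/2$ and $c_\pm=\cos\beta_\pm$.
The traces of $\mathsf F$ and $\mathsf F^2$ give
\begin{align}
X_1+X_2&=b(c_--c_+),\\
X_1^2+X_2^2&=b^2(c_-^2+c_+^2)+2(1-b^2)h,
\end{align}
where
\begin{align}
h&=\tfrac12(1+c_-c_+)-\tfrac14(\lambda+\lambda^{-1})\sin\beta_-\sin\beta_+\nonumber\\
&=(\Gamma-\lambda\Upsilon)(\Gamma-\Upsilon/\lambda).
\end{align}
Here $\Gamma=\cos\frac{\beta_-}2\cos\frac{\beta_+}2$ and $\Upsilon=\sin\frac{\beta_-}2\sin\frac{\beta_+}2$ are both positive.
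Thus $X_1$ and $X_2$ are the roots of
\begin{equation}
P(X)=(X-bc_-)(X+bc_+)-(1-b^2)h .
\end{equation}

We first show that $h>0$.
Using $y_-^2+y_+^2=1$, the inequality
\begin{equation}
\frac{\beta_-}{\pi-\beta_+}=\frac{y_-p_-}{1-y_+p_+}>\frac{y_+p_-}{y_-p_+}=\lambda
\end{equation}
reduces to $p_+>y_+$, which holds for all $0<\Lambda\le\infty$.
In particular $\beta_->\pi-\beta_+$.
Because $\tan u/u$ increases on $(0,\pi/2)$,
\begin{equation}
\frac\Upsilon\Gamma=\frac{\tan(\beta_-/2)}{\tan[(\pi-\beta_+)/2]}\ge\frac{\beta_-}{\pi-\beta_+}>\lambda .
\end{equation}
Both factors of $h$ are then negative.
Hence $h>0$ and $P(bc_-)<0$.

Next we write $1\mp bc_\pm$ and $1\pm bc_\pm$ in half angles, using $1+b\cos\beta=(1+b)\cos^2\frac\beta2+(1-b)\sin^2\frac\beta2$.
The Cauchy--Schwarz inequality gives
\begin{equation}
(1\mp bc_-)(1\pm bc_+)\ge(1-b^2)(\Gamma+\Upsilon)^2 .
\end{equation}
Since $h<(\Gamma+\Upsilon)^2$, it follows that $P(\pm1)>0$.
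So $P$ has two distinct roots in $(-1,1)$, and $\mathsf F$ has four distinct eigenvalues on the unit circle.
Its powers are bounded, which proves (A).

The matrix $\mathsf F$ depends continuously on $1/\Lambda\in[0,1]$, and its eigenvalues are simple throughout this compact interval.
The bound is therefore uniform in $\Lambda\ge1$.
Simplicity also preserves stability under a sufficiently small detuning or rounding of the switching, provided $s(t+\tau)=-s(t)$.

{\it Many-body error bound.---}
We prove (B), including the blocks of Eq.~(\ref{general}).
Below, $C$ denotes constants that depend only on $n$ and $\epsilon$.
We may assume $K\le\sigma$, since Eq.~(\ref{error}) is trivial otherwise.

Label the Fock states by integer vectors $\bm x$ with $\sum_jx_j=0$ and $x_j\ge-N_0$.
Let $\bm e_j$ be the vector that moves one atom from $j$ to $j+1$.
Up to a constant,
\begin{align}
(\hat H\Psi)(\bm x)={}&\tfrac U2|\bm x|^2\Psi(\bm x)\nonumber\\
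&-\sum_{j,\pm}J_je^{\pm i\Phi}W_j(\bm x\mp\tfrac12\bm e_j)\Psi(\bm x\mp\bm e_j),
\end{align}
with $W_j(\bm x)=[(N_0+\frac12+x_j)(N_0+\frac12+x_{j+1})]^{1/2}$.
The amplitude $W_j$ vanishes for hops that leave the physical region.

Let $\psi(\bm x,t)$ be the normalized Gaussian solution for $\hat H_2$ on the hyperplane $\sum_jx_j=0$, where $\hat\theta_j=-i\bm e_j\cdot\nabla$.
Let $\Psi_G$ be its restriction to the Fock states, multiplied by the square root of the unit-cell volume.
The initial state in (B) is $\Psi_G(0)$, normalized.
By unitarity, an initial state at distance $\delta_0$ from it adds at most $2\delta_0$ to the final bound.

We begin with the moments of $\psi$.
Initially, the fluctuations of $\hat x_j/\sigma$ and $\sigma\hat\theta_j$ are at most of order one.
By (A) and Eq.~(\ref{w}), the drive enlarges them by at most a factor $C$.
Evolution with uniform tunneling $J'$ conserves $y^2|\phi_k|^2+(y^2+\Lambda J/J')|x_k/2N_0|^2$ in each mode.
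This form lies between its value for $J'=J$ and $J/J'$ times that value.
Each block therefore enlarges amplitudes by at most $\sqrt{J/J'}$ in the energy norm.
The mean values follow from Eq.~(\ref{w}).
Altogether, the root-mean-square values of $\hat x_j/\sigma$ and $\sigma\hat\vartheta_j$, where $\hat\vartheta_j=\hat\theta_j-\Phi$, never exceed $CK$.

By Wick's theorem, a product of $\ell$ factors $\hat x$ and $\ell'$ factors $\hat\vartheta$ applied to $\psi$ has $L^2$ norm at most
\begin{equation}\label{wick}
C(K\sigma)^{\ell}(K/\sigma)^{\ell'} ,
\end{equation}
for the finitely many orders needed here.
The same bound holds for the lattice norm, also after a shift of $\psi$ by $u\bm e_j$ with $|u|\le1$.
Indeed, the Sobolev inequality on each unit cell bounds the lattice norm by the $L^2$ norms of derivatives up to order $n$, and each derivative costs a factor $CK/\sigma\le C$.

We now expand the hopping.
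Throughout the physical region,
\begin{align}
W_j(\bm x\mp\tfrac12\bm e_j)={}&N_0+\frac{1+x_j+x_{j+1}}2-\frac{(x_j-x_{j+1})^2}{8N_0}\nonumber\\
&+O\Big(\frac{\langle x\rangle}{N_0}+\frac{\langle x\rangle^3}{N_0^2}\Big),
\end{align}
where $\langle x\rangle=1+|\bm x|\le CN_0$.
The shifts are $e^{\pm i\Phi}\psi(\bm x\mp\bm e_j)=e^{\mp i\hat\vartheta_j}\psi(\bm x)$, and they add up to $2\cos\hat\vartheta_j$.
We expand the cosine by Taylor's formula with integral remainder, to second order in the term proportional to $N_0$ and to zeroth order in the others.
The retained terms are $\hat H_2$, a constant, and $-\sum_jJ_j(x_j+x_{j+1})=0$.

The remainder is bounded pointwise by $CJ$ times the terms
\begin{equation}
N_0\hat\vartheta_j^4,\qquad \langle x\rangle\hat\vartheta_j^2,\qquad
\langle x\rangle/N_0,\qquad \langle x\rangle^3/N_0^2 ,
\end{equation}
applied to shifted copies of $\psi$ and taken in modulus.
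By Eq.~(\ref{wick}), their norms are at most of order $N_0K^4/\sigma^4$, $K^3/\sigma$, $K\sigma/N_0$ and $K^3\sigma^3/N_0^2$.
We have $\sigma^2\le N_0$ and, for $\Lambda\ge1$, $JN_0/\sigma^4=J(1+\Lambda)/N_0\le U$.
Duhamel's formula then gives, up to a global phase,
\begin{equation}\label{duhamel}
\|\Psi(T')-\Psi_G(T')\|\le CT'\Big(K^4U+\frac{K^3J}{\sigma}\Big)+\big|1-\|\Psi_G(0)\|\big| .
\end{equation}

It remains to compare $|\Psi_G|^2$ with $|\psi|^2$.
Their cell probabilities differ in total by at most $C\|\psi\|_{H^n}\|\nabla\psi\|_{H^n}\le CK/\sigma$.
The unphysical cells have weight at most $C(K\sigma/N_0)^2\le CK/\sigma$, by Chebyshev's inequality.
These two estimates also bound the last term of Eq.~(\ref{duhamel}).
Finally, rounding to the lattice changes $Nz$ by at most $C$, while its standard deviation is at least $\sqrt n\,\sigma/K$.
This changes the cumulative distribution by at most $CK/\sigma$.
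Adding these errors proves Eq.~(\ref{error}).

{\it Sensitivity bounds.---}
We use the quantum Cram\'er--Rao bound $\Delta\Omega\ge1/\sqrt{N_pF}$, where $F$ is the quantum Fisher information~\cite{BC}.

In the linear theory of Ref.~\cite{NP}, rotation shifts the frequencies and leaves the mode functions unchanged.
A coherent state with amplitudes $\xi_k$ therefore has
\begin{equation}
F=4\sum_k|\partial_\Omega\xi_k(T)|^2=16\alpha^2T^2\sum_k|\xi_k|^2\sin^2k .
\end{equation}
If it is prepared by static offsets in the rotating frame, then $\xi_k(0)\propto1/\omega_k(\Omega)$.
This only replaces $T^2$ by $T^2+\omega_k^{-2}$.
The energy is $\sum_k\omega_k|\xi_k|^2=NJ\theta_D^2$, and
\begin{equation}
\frac{\sin^2k}{\omega_k}=\frac{y(1-y^2)}{J\sqrt{y^2+\Lambda}}\le\frac1{J\sqrt{1+\Lambda}} .
\end{equation}
Hence $F\le16\alpha^2T^2N\theta_D^2/\sqrt{1+\Lambda}$, which is Eq.~(\ref{doppler}).
The value of $\theta_D$ quoted for Ref.~\cite{NP} follows by inserting $x_j=\delta N\cos(\pi j/2)$ in Eq.~(\ref{H2}).

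For a pure initial state independent of $\Omega$, one has $F=4\,{\rm Var}\int_0^T\partial_\Omega\hat H\,dt$, with the integrand in the Heisenberg picture~\cite{Pang}.
Thus $\sqrt F\le2\int_0^T\Delta(\partial_\Omega\hat H)\,dt$.
The operator $\partial_\Omega\hat H$ is a sum of one-body operators of norm at most $2\alpha$.
This gives $\sqrt F\le4\alpha TN$ in general and $\sqrt F\le4\alpha T\sqrt N$ for independent atoms.

For a general modulation in the quadratic theory, $\partial_\Omega\hat H_2=-2N_0\alpha\epsilon\sum_jf_j\hat\theta_j$ up to a constant.
In the ground state, the covariance matrix of the $\hat\theta_j$ has eigenvalues $y\sqrt{y^2+\Lambda}/N_0\le1/\sigma^2$.
Suppose that the variance of $\sum_jf_j\hat\theta_j$ stays below the corresponding maximum $n/\sigma^2$.
Then
\begin{equation}
\sqrt F\le\frac{4N_0\alpha\epsilon T\sqrt n}{\sigma}=4\epsilon\alpha T\sqrt N(1+\Lambda)^{1/4}.
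\end{equation}
Equation~(\ref{main}) attains $2/\pi$ of this value.

{\it Barriers of finite transparency.---}
We model each well as a uniform sound channel of length $d=2\pi R/n$ and sound speed $c_s$.
Its kinetic inductance is $L_0=md^2/N_0$.
The wells are joined by point junctions with energy $\theta_j^2/2L_j$, where $1/L_j=[1+(-1)^j\epsilon s]/L$.
We work to first order in $\epsilon$ and $\Omega$.
The superfluid fraction is $f=L_0/(L_0+L)$, and the equilibrium current is $I_0=-\Phi/(L_0+L)$.
The drive couples to the fluctuations through $\epsilon s(t)I_0\hat Q$, with $\hat Q=\sum_j(-1)^j\hat\theta_j$.

The lowest staggered mode has the phase profile $(-1)^j\cos(2\kappa r/d)$ in well $j$, where $|r|<d/2$ is the distance from its center.
Its frequency is $\omega=2c_s\kappa/d$.
Matching the currents at a junction gives $\kappa\tan\kappa=f/(1-f)$.
For unit amplitude, the junction stores an energy $\kappa\sin2\kappa/L_0$ and the well stores $(\kappa^2-\frac12\kappa\sin2\kappa)/L_0$.
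The junctions thus hold a fraction $\eta=2\sin2\kappa/(2\kappa+\sin2\kappa)$ of the zero-point phase energy $\omega/4$.
The mode contributes $Q_0^2=nL\eta\omega/2$ to the variance of $\hat Q$.

A resonant square wave displaces this mode by $|\xi|=(2/\pi)\epsilon|I_0|Q_0T$.
Using $nLI_0^2=f(1-f)NmR^2\Omega^2$, we obtain
\begin{equation}\label{acoustic}
F=4|\partial_\Omega\xi|^2=\frac{8}{\pi^2}\,\epsilon^2T^2\,\eta f(1-f)\,NmR^2\omega .
\end{equation}
Measuring the density amplitude of the mode after a quarter period attains this value.
For $f\ll1$, where $f=2Jmd^2$ and $\eta=1$, it reproduces Eq.~(\ref{main}) with $\Lambda\gg1$.
In the example of the main text $\kappa\simeq0.40$, and Eq.~(\ref{acoustic}) raises $\Delta\Omega$ by $17\%$ at equal plasma frequency.
At $f=1/2$ it gives $\Delta\Omega\simeq5.0/(\epsilon T\sqrt{N_pN\,n\,mc_sR})$.
Since $c_s\propto\sqrt N$ in a box trap, the $N^{-3/4}$ law persists beyond the tunneling limit.

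\begin{thebibliography}{99}

\bibitem{Polo}
J. Polo, W.~J. Chetcuti, T. Haug, A. Minguzzi, K. Wright, and L. Amico,
Persistent currents in ultracold gases,
\textit{Phys. Rep.} \textbf{1137}, 1 (2025).

\bibitem{Ryu}
C. Ryu, E.~C. Samson, and M.~G. Boshier,
Quantum interference of currents in an atomtronic SQUID,
\textit{Nat. Commun.} \textbf{11}, 3338 (2020).

\bibitem{Necklace}
L. Pezz\`e \textit{et al.},
Stabilizing persistent currents in an atomtronic Josephson junction necklace,
\textit{Nat. Commun.} \textbf{15}, 4831 (2024).

\bibitem{Marti}
G.~E. Marti, R. Olf, and D.~M. Stamper-Kurn,
Collective excitation interferometry with a toroidal Bose--Einstein condensate,
\textit{Phys. Rev. A} \textbf{91}, 013602 (2015).

\bibitem{Kumar}
A. Kumar \textit{et al.},
Minimally destructive, Doppler measurement of a quantized flow in a ring-shaped Bose--Einstein condensate,
\textit{New J. Phys.} \textbf{18}, 025001 (2016).

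\bibitem{Woffinden}
C.~W. Woffinden \textit{et al.},
Viability of rotation sensing using phonon interferometry in Bose--Einstein condensates,
\textit{SciPost Phys.} \textbf{15}, 128 (2023).

\bibitem{NP}
G. Nesti and L. Pezz\`e,
Rotation sensing via Josephson-frequency splitting in a toroidal superfluid,
arXiv:2607.08345 (2026).

\bibitem{Ragole}
S. Ragole and J.~M. Taylor,
Interacting atomic interferometry for rotation sensing approaching the Heisenberg limit,
\textit{Phys. Rev. Lett.} \textbf{117}, 203002 (2016).

\bibitem{Dengis}
S. Dengis, N. Dupont, P. Schlagheck, and N. Goldman,
Vortex NOON states for rotation sensing,
arXiv:2606.29509 (2026).

\bibitem{Baak}
Y.-J. Baak and U.~R. Fischer,
Quantum many-body metrology of rotation sensing with strong interactions,
arXiv:2608.04082 (2026).

\bibitem{Ymai}
L.~H. Ymai \textit{et al.},
Quantum rotation sensing from superintegrability,
arXiv:2605.09709 (2026).

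\bibitem{Killi}
M. Killi and A. Paramekanti,
Use of quantum quenches to probe the equilibrium current patterns of ultracold atoms in an optical lattice,
\textit{Phys. Rev. A} \textbf{85}, 061606(R) (2012).

\bibitem{Atala}
M. Atala \textit{et al.},
Observation of chiral currents with ultracold atoms in bosonic ladders,
\textit{Nat. Phys.} \textbf{10}, 588 (2014).

\bibitem{Loida}
K. Loida, J.-S. Bernier, R. Citro, E. Orignac, and C. Kollath,
Accessing finite-momentum excitations of the one-dimensional Bose--Hubbard model using superlattice-modulation spectroscopy,
\textit{Phys. Rev. A} \textbf{98}, 033605 (2018).

\bibitem{Budich}
J.~C. Budich, Y. Hu, and P. Zoller,
Helical Floquet channels in 1D lattices,
\textit{Phys. Rev. Lett.} \textbf{118}, 105302 (2017).

\bibitem{Wang}
Y.-H. Wang \textit{et al.},
Resonant wavepackets and shock waves in an atomtronic SQUID,
\textit{New J. Phys.} \textbf{17}, 125012 (2015).

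\bibitem{Carmona}
S. Carmona-L\'opez, A. Matos-Abiague, F. Isaule, and L. Morales-Molina,
Enhancing supercurrent-based inertial sensing via interactions in atomtronic angular accelerometers,
arXiv:2605.02048 (2026).

\bibitem{Pezze05}
L. Pezz\`e, L.~A. Collins, A. Smerzi, G.~P. Berman, and A.~R. Bishop,
Sub-shot-noise phase sensitivity with a Bose--Einstein condensate Mach--Zehnder interferometer,
\textit{Phys. Rev. A} \textbf{72}, 043612 (2005).

\bibitem{Esteve}
J. Est\`eve, C. Gross, A. Weller, S. Giovanazzi, and M.~K. Oberthaler,
Squeezing and entanglement in a Bose--Einstein condensate,
\textit{Nature} \textbf{455}, 1216 (2008).

\bibitem{Primdahl}
F. Primdahl,
The fluxgate magnetometer,
\textit{J. Phys. E} \textbf{12}, 241 (1979).

\bibitem{Smerzi}
A. Smerzi, S. Fantoni, S. Giovanazzi, and S.~R. Shenoy,
Quantum coherent atomic tunneling between two trapped Bose--Einstein condensates,
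\textit{Phys. Rev. Lett.} \textbf{79}, 4950 (1997).

\bibitem{Lellouch}
S. Lellouch, M. Bukov, E. Demler, and N. Goldman,
Parametric instability rates in periodically driven band systems,
\textit{Phys. Rev. X} \textbf{7}, 021015 (2017).

\bibitem{Janszky}
J. Janszky and P. Adam,
Strong squeezing by repeated frequency jumps,
\textit{Phys. Rev. A} \textbf{46}, 6091 (1992).

\bibitem{Jager}
G. J\"ager, T. Berrada, J. Schmiedmayer, T. Schumm, and U. Hohenester,
Parametric squeezing amplification of Bose--Einstein condensates,
\textit{Phys. Rev. A} \textbf{92}, 053632 (2015).

\bibitem{Burd}
S.~C. Burd \textit{et al.},
Quantum amplification of mechanical oscillator motion,
\textit{Science} \textbf{364}, 1163 (2019).

\bibitem{BC}
S.~L. Braunstein and C.~M. Caves,
Statistical distance and the geometry of quantum states,
\textit{Phys. Rev. Lett.} \textbf{72}, 3439 (1994).

\bibitem{Pang}
S. Pang and A.~N. Jordan,
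Optimal adaptive control for quantum metrology with time-dependent Hamiltonians,
\textit{Nat. Commun.} \textbf{8}, 14695 (2017).

\end{thebibliography}
\end{document}
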